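\documentclass{article}
\usepackage[american]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\id}{{\rm id}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Bis}{{\rm Bis}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tau}{{\mathcal T}}
\newcommand{\Ci}{{\mathcal C}^{\infty}}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{A short proof that cotangent paths form a Lie rackoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Laurent-Gengoux and Wagemann that
the paths in the cotangent bundle of a compact manifold form a Lie
rackoid. A bisection acts by a diffeomorphism followed by a gauge
transformation, and each of the two preserves the product by a one-line
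computation. The same factorization yields the standard Courant algebroid
and the quotient rack of bisections. We also determine the equivalence
classes in this quotient, which corrects a statement about their tangent
spaces.
\end{abstract}

\section*{Introduction}

The standard Courant algebroid $\T M=TM\oplus T^*M$ of a manifold $M$
\cite{Cou} carries the Dorfman bracket \cite{Dor}, which satisfies the
Leibniz identity without being antisymmetric. Such brackets arise by
differentiating selfdistributive products, as Kinyon \cite{Kin} showed for
Lie racks and Laurent-Gengoux and Wagemann \cite{LW1} for Lie rackoids.

Integrations of $\T M$ by higher groupoids are due to Li-Bland--\v{S}evera
\cite{LS}, Mehta--Tang \cite{MT} and Sheng--Zhu \cite{SZ}.
Laurent-Gengoux and Wagemann \cite{LW2} proposed instead a Lie rackoid
structure on $Y=\Ci([0,1],T^*M)$, which Ikeda--Sasaki \cite{IS} later
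adapted to doubled geometry. The main theorem of \cite{LW2}, Theorem 2.12,
is the selfdistributivity
$$\Sigma\rhd(\Tau\rhd a)=(\Sigma\rhd\Tau)\rhd(\Sigma\rhd a)$$
for bisections $\Sigma,\Tau$ and paths $a\in Y$. The proof given there
computes in turn the bisection $\Sigma\rhd\Tau$, its $1$-form and the
differential of that form, and then expands and compares the two sides.

The purpose of this article is to do without these computations. The
identity says that the operator $c_\Sigma=\Sigma\rhd-$ is an automorphism
of the product $\rhd$. Automorphisms can be composed, and $c_\Sigma$ is a
composite
$$c_\Sigma=e^{B}\circ f^*$$
of the pullback by a diffeomorphism and the gauge transformation by a
closed $2$-form. The pullback is an automorphism by naturality. The gauge
transformation is one because $dB=0$. This proves the theorem in full
(Theorem \ref{main}), and the link with $\T M$ follows in a few lines
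(Proposition \ref{courant}).

The ingredients are not new. The two kinds of operators are the usual
generators of the automorphism group of $\T M$ \cite{BCG}, and the action
of a $2$-form on loops in $T^*M$ appears in Alekseev--Strobl \cite{AS}.
Our Lemma \ref{stokes} is a form of the classical homotopy formula, which
is also used in \cite{LW2}; we include its proof. The closest earlier
argument that we know is Remark 2.13 of \cite{LW2}. It presents the
bisections as an augmented rack \cite{FR} over
$\Omega^2_{\rm cl}(M)\rtimes{\rm Diff}(M)$, and leaves the verification to
computations like those of the original proof. By treating the two factors
separately, we need neither the conjugation formula of this group nor any
formula for a general product $\Sigma\rhd\Tau$.

Section \ref{sec_quotient}, which is not needed for the above, concerns
the second main theorem of \cite{LW2}, Theorem 5.7, on a quotient
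$\Bis(Y)/\!\sim$ of the rack of bisections. Our argument shows at once that
this quotient is a rack. We also prove that the classes form a regular
Fr\'echet foliation. However, the assertion that the quotient by the
tangent space to the leaf is $\Gamma(\T M)$ is not correct as stated: one
obtains $\Gamma(\T M)/d\Ci(M)$. Theorem \ref{second} gives the corrected
statement. We do not treat the results of \cite{LW2} on Dirac structures.
All references to \cite{LW2} are to the arXiv version of July 2018, the
only one we have consulted.

\section{The rackoid of cotangent paths}

This section recalls the product on cotangent paths and contains the whole
proof of the main theorem.

\subsection{Definition and factorization of the product}

Throughout, $M$ is a compact manifold without boundary, $I=[0,1]$ and
$Y=\Ci(I,T^*M)$. We write $a\in Y$ as $(\gamma,\theta)$, with
$\theta_t\in T^*_{\gamma_t}M$. Its source is $\gamma_0$ and its target is
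$\gamma_1$. The unit $1_m$ is the constant path at $0\in T_m^*M$.

\begin{defi}
A {\it family} of cotangent paths, parametrized by a manifold $N$, is a
smooth map $\Sigma=(\phi,\eta):I\times N\to T^*M$. It has base maps
$\phi_t:N\to M$ and defines the $1$-forms
$$\phi_t^*\eta_t:=\eta_t\circ T\phi_t,\qquad
\beta_\Sigma:=\int_0^1\phi_t^*\eta_t\,dt$$
on $N$. It is a {\it bisection} if $N=M$, $\phi_0=\id$ and $\phi_1$ is a
diffeomorphism. We identify a bisection with its image in $Y$.
\end{defi}

The product of \cite{LW2} is
\begin{equation}\label{product}
\Sigma\rhd(\gamma,\theta)=\Big(\phi_1^{-1}\circ\gamma,\;
\phi_1^*\big(\theta-i_{\dot\gamma}(\phi_1^{-1})^*d\beta_\Sigma\big)\Big).
\end{equation}
We denote the operator $\Sigma\rhd-$ by $c_\Sigma$. For a second bisection
$\Tau$, the product $\Sigma\rhd\Tau$ is the image $c_\Sigma(\Tau)$.

To be a {\it Lie rackoid} \cite{LW1}, $Y$ must satisfy the following
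conditions. The product is smooth and selfdistributive. Each $c_\Sigma$ is
a diffeomorphism which moves sources, targets and units by the
diffeomorphism of $M$ attached to $\Sigma$. The unit bisection acts
trivially. As in \cite{LW2}, the attached diffeomorphism is $\phi_1^{-1}$;
the convention of \cite{LW1} is obtained by exchanging source and target.

We give $Y$ and the set $\Bis(Y)$ of bisections their usual Fr\'echet
manifold structures \cite{Mic,KM}. A curve in these spaces is smooth if and
only if it is smooth in all variables jointly, and a map is smooth if and
only if it preserves smooth curves.

For a diffeomorphism $f$ of $M$ and a $2$-form $B$, define bijections of
$Y$ by
$$f^*(\gamma,\theta)=(f^{-1}\circ\gamma,\,\theta\circ Tf),\qquad
e^B(\gamma,\theta)=(\gamma,\,\theta-i_{\dot\gamma}B).$$
Pullbacks compose as usual, and the definitions give
\begin{equation}\label{rules}
e^Be^C=e^{B+C},\qquad f^*e^B=e^{f^*B}f^*.
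\end{equation}
Formula (\ref{product}) therefore reads
\begin{equation}\label{factor}
c_\Sigma=e^{d\beta_\Sigma}\,\phi_1^*.
\end{equation}
Both operators permute the bisections. Indeed, for $\Tau=(\psi,\zeta)$, the
bisection $e^B\Tau$ has the same base maps as $\Tau$, while $f^*\Tau$ is
$m\mapsto f^*(\Tau(f(m)))$, with base maps $f^{-1}\psi_tf$ and $1$-form
$f^*\beta_\Tau$.

\subsection{Proof of selfdistributivity}

One lemma is needed, and it is the only place where closedness is used.

\begin{lem}\label{stokes}
For a family $\Tau=(\psi,\zeta)$ and a closed $2$-form $B$ on $M$,
$$d\beta_{e^B\Tau}=d\beta_\Tau+\psi_0^*B-\psi_1^*B.$$
\end{lem}

\begin{proof}
On $I\times N$, we have $\psi^*B=\psi_t^*B+dt\wedge\nu_t$ with
$\nu_t=\psi_t^*(i_{\dot\psi_t}B)$. This form is closed, so
$d\nu_t=\partial_t\,\psi_t^*B$. Now apply $d$ to
$\beta_{e^B\Tau}=\beta_\Tau-\int_0^1\nu_t\,dt$.
\end{proof}

\begin{theo}[Laurent-Gengoux--Wagemann]\label{main}
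For all $\Sigma,\Tau\in\Bis(Y)$ and $a\in Y$,
$$\Sigma\rhd(\Tau\rhd a)=(\Sigma\rhd\Tau)\rhd(\Sigma\rhd a).$$
With the product (\ref{product}), $Y$ is a Lie rackoid and $\Bis(Y)$ is a
Lie rack.
\end{theo}

\begin{proof}
We must show that $g=c_\Sigma$ satisfies $c_{g\Tau}\,g=g\,c_\Tau$ for all
bisections $\Tau=(\psi,\zeta)$. This property of $g$ is stable under
composition. By (\ref{factor}), it suffices to check it for $g=f^*$, and
for $g=e^B$ with $B$ closed. By (\ref{rules}) and, in the second line,
Lemma \ref{stokes},
\begin{align*}
c_{f^*\Tau}\,f^*&=e^{f^*d\beta_\Tau}\,(f^{-1}\psi_1f)^*f^*
 =e^{f^*d\beta_\Tau}f^*\psi_1^*=f^*c_\Tau,\\
c_{e^B\Tau}\,e^B&=e^{d\beta_\Tau+B-\psi_1^*B}\,\psi_1^*\,e^B
 =e^{d\beta_\Tau+B}\,\psi_1^*=e^Bc_\Tau.
\end{align*}
This proves selfdistributivity. Letting $a$ run through a third bisection
gives the rack identity in $\Bis(Y)$.

The other axioms are read off from (\ref{factor}). The operator $c_\Sigma$
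has inverse $(\phi_1^{-1})^*e^{-d\beta_\Sigma}$, moves base paths and units
by $\phi_1^{-1}$, and is the identity for the unit bisection $(\id,0)$. The
products and their inverses are smooth, because composition,
differentiation, integration over $I$ and inversion of diffeomorphisms
preserve smooth dependence on a parameter.
\end{proof}

\begin{rem}
The theorem implies in turn Lemma \ref{stokes} for bisections and exact
forms. Indeed, $\Sigma=(\id,\mu)$ acts by $e^{B}$ with $B=d\mu$, and an
operator $e^C$ determines $C$, so the second line of the computation can be
read backwards. Thus our only lemma is one that every proof has to
establish in this case.
\end{rem}

\section{The tangent Leibniz algebroid}

We now differentiate (\ref{factor}) in order to recover $\T M$, as in
Section 3 of \cite{LW2}.

Let $A_m$ be the tangent space at $1_m$ to the source fiber. It consists of
the paths $(X_t,\alpha_t)$ in $T_mM\oplus T_m^*M$ with $X_0=0$, and
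$\Gamma(A)$ is the tangent space to $\Bis(Y)$ at $(\id,0)$. The derivative
of $c_\Sigma$ along the units is an operator $\Ad_\Sigma$ on $\Gamma(A)$.
The bracket is defined by $[x,y]=\partial_u\Ad_{\Sigma_u}y|_{u=0}$, where
$\Sigma_u$ leaves the unit bisection with velocity $x$.

\begin{prop}\label{courant}
The bundle $A$ is a Leibniz algebroid with anchor $(X,\alpha)\mapsto X_1$
and bracket
\begin{equation}\label{bracket}
[(X,\alpha),(Z,\xi)]_t=\Big([X_1,Z_t],\;
L_{X_1}\xi_t-i_{\dot Z_t}\,d\!\int_0^1\alpha_s\,ds\Big).
\end{equation}
The map $\varphi(X,\alpha)=(X_1,\int_0^1\alpha_t\,dt)$ identifies
$A/\ker\varphi$ with the standard Courant algebroid $\T M$.
\end{prop}

\begin{proof}
Along the units, $f^*$ differentiates to the pullback of vector fields and
forms. Since $\dot\gamma=0$ at a unit, $e^B$ differentiates to
$(Z,\xi)\mapsto(Z,\xi-i_{\dot Z}B)$. Hence
$$\Ad_\Sigma(Z,\xi)=\big(\phi_1^*Z,\;
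\phi_1^*\xi-i_{\phi_1^*\dot Z}\,d\beta_\Sigma\big).$$
At the unit bisection, the map $\Sigma\mapsto(\phi_1,\beta_\Sigma)$ has
value $(\id,0)$ and derivative $\varphi$. This gives (\ref{bracket}), from
which the anchor is read off.

The Leibniz identity follows by the argument of \cite{Kin,LW1}. Theorem
\ref{main} gives $\Ad_\Sigma\Ad_\Tau=\Ad_{\Sigma\rhd\Tau}\Ad_\Sigma$.
Differentiating in $\Tau$ shows that $\Ad_\Sigma$ preserves the bracket,
and differentiating in $\Sigma$ then shows that $[x,-]$ is a derivation.

Finally, $\int_0^1\dot Z_t\,dt=Z_1$, so $\varphi$ takes (\ref{bracket}) to
the Dorfman bracket. It preserves the anchors and has the right inverse
$(X,\alpha)\mapsto(tX,\alpha)$.
\end{proof}

\section{The quotient rack of bisections}\label{sec_quotient}

In this section, we apply the same factorization to the equivalence
relation of \cite{LW2}, and then describe its classes. We assume
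$\dim M\geq1$.

\subsection{The congruence relation}

A smooth path of bisections $\Sigma_\epsilon=(\phi^\epsilon,\eta^\epsilon)$,
$\epsilon\in I$, is a family $\check\Sigma$ parametrized by $I\times M$.
Its $1$-form is
$$\beta_{\check\Sigma}=\beta_{\Sigma_\epsilon}+h_\epsilon\,d\epsilon,
\qquad h_\epsilon=\int_0^1\eta_t^\epsilon
(\partial_\epsilon\phi_t^\epsilon)\,dt.$$

\begin{defi}
The path is {\it admissible} if $\phi_1^\epsilon$ is constant and
$i_{\partial_\epsilon}d\beta_{\check\Sigma}=0$, that is, if
\begin{equation}\label{admissible}
\partial_\epsilon\phi_1^\epsilon=0,\qquad
\partial_\epsilon\beta_{\Sigma_\epsilon}=dh_\epsilon.
\end{equation}
We write $\Sigma\sim\Sigma'$ if an admissible path joins $\Sigma$ to
$\Sigma'$.
\end{defi}

Admissibility is invariant under reparametrization, so $\sim$ is an
equivalence relation. It is the relation of Section 5.1 of \cite{LW2}. (The
definition displayed there only asks that $\phi_1^0=\phi_1^1$, but the proof
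of Lemma 5.3 there takes $\phi_1^\epsilon$ constant.)

\begin{lem}\label{congruence}
The product $\rhd$ induces a rack structure on $\Bis(Y)/\!\sim$.
\end{lem}

\begin{proof}
If $\Sigma\sim\Sigma'$, then $c_\Sigma=c_{\Sigma'}$ by (\ref{admissible})
and (\ref{factor}). It remains to see that each $c_\Tau$ and its inverse
preserve admissibility, and again we check the two factors. The operator
$f^*$ pulls $\beta_{\check\Sigma}$ back by $\id\times f$. By Lemma
\ref{stokes} with $N=I\times M$, the operator $e^B$, for $B$ closed, changes
$d\beta_{\check\Sigma}$ by $B-\phi_1^*B$, which has no
$d\epsilon$-component. Both keep $\phi_1^\epsilon$ constant.
\end{proof}

\subsection{The equivalence classes}

The classes turn out to have an elementary description.

\begin{lem}\label{classes}
Two bisections $\Sigma=(\phi,\eta)$ and $\Sigma'=(\phi',\eta')$ are
equivalent if and only if $\phi$ and $\phi'$ are smoothly homotopic relative
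to $\{0,1\}\times M$ and $\beta_{\Sigma'}-\beta_\Sigma$ is exact.
\end{lem}

\begin{proof}
Necessity is clear from (\ref{admissible}). For the converse, note that
$T\phi_t$ is invertible for $t$ near $0$ and near $1$. At such times we may
define $\eta_t$ by prescribing $\phi_t^*\eta_t$; at all other times, the
bisections constructed below have $\eta_t=0$. A {\it bump} will mean a
smooth function on $I$ with integral $1$.

{\it Step 1.} Over a given $\phi$, every $\mu\in\Omega^1(M)$ occurs as
$\beta_\Sigma$: take $\phi_t^*\eta_t=\chi(t)\mu$, for a bump $\chi$
supported near $0$ or near $1$. Two bisections with the same $\phi$ and
$\mu$ are joined by a segment, which is admissible because $h=0$. Denote
their class by $[\phi,\mu]$.

{\it Step 2.} Let $\phi^\epsilon$ be a homotopy relative to
$\{0,1\}\times M$. If it is stationary for $t$ near $0$, or for $t$ near
$1$, place the support of $\chi$ there. Then $h=0$ and $\beta=\mu$ along the
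path, so $[\phi^0,\mu]=[\phi^1,\mu]$. A general homotopy can be replaced by
two of this kind, namely $\phi_t^{\epsilon\kappa(t)}$ followed by
$\phi_t^{\kappa(t)+\epsilon(1-\kappa(t))}$, where $\kappa:I\to I$ is smooth,
equal to $0$ near $0$ and to $1$ near $1$.

{\it Step 3.} Let $\alpha$ be a $1$-form and $X$ a vector field with flow
$\Phi$. Choose bumps $\chi_0,\chi_1$ with disjoint supports in $(0,1)$,
close to $0$. Choose a smooth function $b$ on $I$ which vanishes at $0$, at
$1$ and on the support of $\chi_0$, and equals $1$ on the support of
$\chi_1$. For $(x,y,z)\in\mathbb{R}^3$, define a bisection
$\Sigma(x,y,z)=(\psi,\zeta)$ by
$$\psi_t=\phi_t\circ\Phi_{xb(t)},\qquad
\psi_t^*\zeta_t=\chi_0(t)\big(\mu+z\,d(\alpha(X))\big)
+y\,\big(\chi_1(t)-\chi_0(t)\big)\,\alpha.$$
Its $1$-form is $\mu+z\,d(\alpha(X))$. Since
$\partial_x\psi_t=b(t)\,T\psi_t(X)$, we have $h=y\dot x\,\alpha(X)$ along
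any curve in $\mathbb{R}^3$. Such a curve is therefore admissible whenever
\begin{equation}\label{contact}
\dot z=y\dot x.
\end{equation}
The curve $(\epsilon,1,\epsilon)$, together with Step 2, gives
$[\phi,\mu]=[\phi,\mu+d(\alpha(X))]$. By a partition of unity, every
function on $M$ is a finite sum of functions of the form $\alpha(X)$.
\end{proof}

\begin{lem}\label{foliation}
The classes are the leaves of a regular Fr\'echet foliation of $\Bis(Y)$.
\end{lem}

\begin{proof}
Fix a Riemannian metric and a bisection with base $\phi$. The usual chart
around it has coordinates $(V,\zeta)$. Here $V$ is a section of $\phi^*TM$
over $I\times M$, with $V_0=0$, in a small convex
${\mathcal C}^1$-neighborhood $U$ of zero, and
$\zeta\in\Gamma(\phi^*T^*M)$. The base maps are $\exp V_t$, and the
covectors are the parallel transports of $\zeta$.

The $1$-form $\beta(V,\zeta)$ is $\Ci(M)$-linear in $\zeta$. Step 1 above
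gives a $\Ci(M)$-linear right inverse $\sigma$ of $\beta(0,-)$. Write
$\zeta=k+\sigma\mu$ with $k\in K:=\ker\beta(0,-)$. Then
$$\beta(V,k+\sigma\mu)=\beta(V,k)+R_V\mu,$$
where $R_V$ is an endomorphism of the bundle $T^*M$ and $R_0=\id$. As $R_V$
involves only the first derivatives of $V$, it is invertible once $U$ is
small enough. Hence $(V,k,\beta)\in U\times K\times\Omega^1(M)$ is again a
chart.

By Lemma \ref{classes} and the convexity of $U$, the classes meet this
chart exactly in the fibers of the linear map
$$(V,k,\beta)\mapsto\big(V_1,\ \beta\bmod d\Ci(M)\big).$$
This map has a continuous linear right inverse: extend $V_1$ by parallel
transport in $t$ and multiply by $t$, and use the Hodge decomposition for
$\beta$. We thus have foliation charts in which each class has at most one
plaque. The classes are path connected, so they are the leaves.
\end{proof}

We can now state the corrected form of Theorem 5.7 of \cite{LW2}. Here
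$\varphi$ is regarded as a map $\Gamma(A)\to\Gamma(\T M)$.

\begin{theo}\label{second}
\begin{enumerate}
\item[(a)] The quotient $\Bis(Y)/\!\sim$ is a rack, and it is the leaf
space of a regular Fr\'echet foliation.
\item[(b)] At $(\id,0)$, the equations (\ref{admissible}) define the ideal
$\ker\varphi$ of $\Gamma(A)$. The quotient by it is the Leibniz algebra
$\Gamma(\T M)$.
\item[(c)] The tangent space to the leaf at $(\id,0)$ is the strictly larger
ideal $\varphi^{-1}(d\Ci(M))$. The quotient by it is the Lie algebra
$\Gamma(\T M)/d\Ci(M)$.
\item[(d)] No regular foliation of $\Bis(Y)$ has its tangent distribution
defined by (\ref{admissible}).
\end{enumerate}
\end{theo}

\begin{proof}
Part (a) is Lemmas \ref{congruence} and \ref{foliation}. At the unit
bisection, $h=0$ and $\Sigma\mapsto(\phi_1,\beta_\Sigma)$ has derivative
$\varphi$. With Proposition \ref{courant}, this gives (b), and with the
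chart of Lemma \ref{foliation} it gives the tangent space in (c). The exact
forms are the ideal spanned by the Dorfman squares
$[X+\alpha,X+\alpha]=d(\alpha(X))$, so the quotient in (c) is a Lie
algebra.

For (d), take $\phi_t=\id$, $\mu=0$ and $d(\alpha(X))\neq0$ in Step 3 of the
proof of Lemma \ref{classes}, so that $\Sigma(0,0,0)=(\id,0)$. Lift a
suitably oriented circle of area $|z|$ through the origin of the
$(x,y)$-plane to a solution of (\ref{contact}). This gives an admissible
path from $(\id,0)$ to $\Sigma(0,0,z)$, which shrinks to a point as
$z\to0$. If (\ref{admissible}) defined a foliation, these paths would lie
in one plaque for small $z$. The velocity of $z\mapsto\Sigma(0,0,z)$ at $0$
would then belong to $\ker\varphi$. But its image under $\varphi$ is
$d(\alpha(X))\neq0$.
\end{proof}

\begin{rem}
Lemma 5.6 and Theorem 5.7 of \cite{LW2} identify the two subspaces in (b)
and (c). The obstruction is the contact equation (\ref{contact}). The paths
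used for (d) have $\phi_1^\epsilon=\id$ throughout, so the obstruction is
present under either reading of the definition of $\sim$. It does not
affect Theorem \ref{main} or Proposition \ref{courant}.
\end{rem}

\end{document}
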